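# A short proof that reciprocal Littlewood polynomials have many unimodular zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bedert proved that the number of zeros on the unit circle of a reciprocal polynomial with coefficients $\pm1$ tends to infinity with the degree. We give a short, self-contained proof of a stronger statement. If such a polynomial has large degree $N$ and boundedly many unimodular zeros of odd multiplicity, then $N$ is odd and the polynomial is divisible by $z^{(N+1)/2}+1$ or $z^{(N+1)/2}-1$.

## 1. Introduction

A *reciprocal Littlewood polynomial* of degree $N$ is a polynomial $P(z)=\sum_{j=0}^N a_jz^j$ with $a_j=a_{N-j}\in\{\pm1\}$. Let $Z_{\mathcal L}(N)$ be the least number of distinct zeros that such a polynomial can have on the unit circle $\mathbb T$.

### Previous results

Borwein, Erdélyi and Littmann [3] asked for the size of $Z_{\mathcal L}(N)$. Erdélyi [5] and Mercer [9] proved that $Z_{\mathcal L}(N)\ge1$. Mukunda [10] obtained the lower bound $3$ for odd $N\ge3$. Drungilas [4] obtained $5$ for odd $N\ge7$ and $4$ for even $N\ge14$. The general lower bounds of Erdélyi [6], Sahasrabudhe [11] and Bedert [2] show that there are many zeros when $|P(1)|$ is large, but here $|P(1)|$ may stay bounded.

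The conjecture that $Z_{\mathcal L}(N)\to\infty$ was proved by Bedert [1], and his is the only proof we know of. It starts from the structure theorem of Sahasrabudhe and Erdélyi for trigonometric polynomials with few zeros, which rests on the solution of Littlewood's $L^1$ conjecture. It then analyses oscillations on several scales, with a long separate argument for odd degrees.

### What is new

We give a short proof of the following strengthening.

**Theorem 1.** *For every integer $d\ge0$ there is an $N_0(d)$ with the following property. Let $P$ be a reciprocal Littlewood polynomial of degree $N\ge N_0(d)$ with at most $d$ distinct zeros of odd multiplicity on $\mathbb T$. Then $N$ is odd, and $P$ is divisible by $z^{(N+1)/2}+1$ or by $z^{(N+1)/2}-1$.*

It follows that $Z_{\mathcal L}(N)\ge\min\{d+1,(N+1)/2\}$ for $N\ge N_0(d)$. This gives Bedert's theorem in full.

**Corollary 2 (Bedert).** *$Z_{\mathcal L}(N)\to\infty$ as $N\to\infty$.*

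The situation described in Theorem 1 does occur. For odd $M$, the reciprocal Littlewood polynomial $(1+z^M)^2/(1+z)$ has just one zero of odd multiplicity. A degenerate case with equally spaced zeros appears inside the proof in [1], but we have not found Theorem 1 in the literature. Like [1], our proof uses compactness and gives no explicit rate of growth.

We look only at the first few coefficients of $P$ and at those near its centre. Sampling $P$ at about $N/2$ equally spaced points gives an inequality $|C|\ge2|B|$ on $\mathbb T$, where $B$ is built from the beginning of $P$ and $C$ from its centre. Parseval's identity forces equality, and a congruence modulo $4$ then gives $C=\pm2B$.

The proof uses no global structure theorem, no $L^1$ inequality and no oscillation estimate, and it treats both parities together. Beyond Parseval's identity, it needs only standard facts about measures and weak compactness.

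### Borrowed ideas

Removing sign changes with a multiplier of bounded degree is standard in this subject [6, 11]. Passing to a subsequence and comparing the centre with the ends are ideas from [1]. Averaging over roots of unity is a classical way to bound the top coefficient of a nonnegative trigonometric polynomial. Congruences modulo $4$ for autocorrelations are familiar from Barker sequences [12]. Lemma 3 below is essentially a special case of a theorem of Helson [7]. We prove it in full, using weak limits of characters in the spirit of Itô and Amemiya [8].

### Notation

For a finite measure $\mu$ on $\mathbb T$, put $\hat\mu(j)=\int z^{-j}\,d\mu$. For a Laurent polynomial $q=\sum_k\hat q(k)z^k$ and a sequence $s=(s_j)_{j\in\mathbb Z}$, put
$$(q*s)_j=\sum_k\hat q(k)s_{j-k}.$$
Thus $\widehat{q\mu}=q*\hat\mu$. Densities and the norm $\|\cdot\|_2$ refer to normalised Lebesgue measure, so $\|q\|_2^2=\sum_k|\hat q(k)|^2$.

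## 2. A periodicity lemma

**Lemma 3.** *Let $s=(s_j)_{j\in\mathbb Z}$ take finitely many values, and let $q\ne0$ be a Laurent polynomial. If $q*s=\hat\mu$ for a finite measure $\mu\ge0$ on $\mathbb T$, then $(s_j)_{j\ge0}$ is eventually periodic.*

*Proof.* The values of $\hat\mu$ lie in a finite set $V$. Let $X$ be the weak closure of $\{z^k:k\in\mathbb Z\}$ in $L^2(\mu)$. Every $h\in X$ satisfies $|h|\le1$ a.e. and $\int h\,d\mu\in V$.

Conjugation and multiplication by a fixed bounded function are weakly continuous. So $X$ is closed under conjugation, $z^kX\subset X$ for all $k$, and therefore $hX\subset X$ for all $h\in X$. In particular, for $h\in X$ the numbers $\int|h|^{2n}d\mu$, $n\ge1$, all lie in $V$. They cannot be strictly decreasing, so $|h|\in\{0,1\}$ a.e.

Suppose that $z^{k_n}\to h$ weakly, where the integers $k_n$ are distinct. The numbers $\int z^{k_n}\bar h\,d\mu$ lie in $V$ and converge to $\int|h|^2d\mu=\mu\{h\ne0\}$, so they equal this limit for large $n$. Hence $z^{k_n}=h$ a.e. on $\{h\ne0\}$ for all large $n$. Comparing two values of $n$, we find that
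$$h=0\ \text{ a.e. outside }\{z:z^m=1\},\quad\text{for some }m=m(h)\ge1. \tag{1}$$

Apply this first to a weak limit $h_0$ of a subsequence of $(z^{n!})$, and put $m_0=m(h_0)$. At every root of unity that is an atom of $\mu$ we have $h_0=1$. So all such atoms satisfy $z^{m_0}=1$. By (1), it follows that $(1-z^{m_0})h=0$ a.e. for *every* limit $h$ as above. Since bounded sequences in $L^2(\mu)$ have weakly convergent subsequences,
$$\hat\mu(j)-\hat\mu(j-m_0)=\int z^{-j}(1-z^{m_0})\,d\mu\longrightarrow0\qquad(j\to\infty).$$

The left side takes finitely many values, so it vanishes for large $j$. That is, $s$ eventually satisfies the nontrivial linear recurrence $\big((1-z^{m_0})q\big)*s=0$. Thus, for some $\ell$, every sufficiently late block of $\ell$ consecutive terms determines the next term by a fixed rule. There are finitely many possible blocks, so one of them repeats, and $s$ is periodic from then on. ∎

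## 3. Proof of Theorem 1

Suppose that for some $d$ there is a sequence of counterexamples $P=P_N$ with $N\to\infty$. Put $a_j=0$ for $j\notin[0,N]$, and write
$$N=2M-\eta,\qquad \eta\in\{0,1\}.$$
By a diagonal argument, we may pass to a subsequence along which $\eta$ is constant and, for each fixed $j\in\mathbb Z$,
$$a_j=b_j\quad\text{and}\quad a_{M+j}=c_j\qquad\text{for all large }N.$$
Here the sequences $b$ (the beginning) and $c$ (the centre) do not depend on $N$. They satisfy
$$b_j=0\ \ (j<0),\qquad b_j=\pm1\ \ (j\ge0),\qquad c_j=c_{-\eta-j}=\pm1\ \ (j\in\mathbb Z). \tag{2}$$
Put $b'_j=b_{-\eta-j}$. By reciprocity, $a_{2M+j}=b'_j$ for each fixed $j$ and all large $N$.

### Step 1. Sampling gives positive measures

Let $e^{it_1},\dots,e^{it_r}$ be the zeros of $P$ of odd multiplicity on $\mathbb T$, where $r\le d$ and $t_k\in[0,2\pi)$. The real-valued analytic function
$$e^{-iNt/2}P(e^{it})\prod_{k=1}^r\sin\frac{t-t_k}{2}$$
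has only zeros of even order on $\mathbb R$, so it does not change sign. Replacing $t$ by $t+2\pi$ multiplies it by $(-1)^{N+r}$, so $r\equiv\eta\pmod 2$. Therefore
$$q_N(e^{it})=\pm e^{i\eta t/2}\prod_{k=1}^r\sin\frac{t-t_k}{2}$$
defines a Laurent polynomial with exponents in $[-d,d]$. With the right choice of sign,
$$q_N(z)z^{-M}P(z)\ge0\qquad(z\in\mathbb T).$$
Every zero of $q_N$ on $\mathbb T$ is a zero of $P$. Pass to a further subsequence along which $r$ and the sign are constant and each $t_k$ converges. Then $q_N$ converges coefficientwise to a Laurent polynomial $q$ of the same form. In particular, $q\ne0$.

For $\omega\in\mathbb T$, define the measure
$$\mu_{N,\omega}=\frac1M\sum_{z^M=\omega}q_N(z)z^{-M}P(z)\,\delta_z\ \ge0,$$
where $\delta_z$ is the unit mass at $z$. For fixed $j$ and large $N$,
$$\frac1M\sum_{z^M=\omega}z^{-M-j}P(z)=\sum_{l\in\mathbb Z}\omega^l a_{M+j+lM}=c_j+\bar\omega b_j+\omega b'_j=:s^\omega_j.$$
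Consequently, for fixed $j$ and large $N$,
$$\hat\mu_{N,\omega}(j)=(q_N*s^\omega)_j. \tag{3}$$
So every Fourier coefficient of $\mu_{N,\omega}$ converges, including the total mass. These measures therefore converge weak-$*$ to a finite measure $\mu_\omega\ge0$ with
$$\hat\mu_\omega=q*s^\omega. \tag{4}$$

### Step 2. The centre dominates the beginning

For $j\ge1$ we have $s_j^{\pm1}=c_j\pm b_j$. By (4) and Lemma 3, both $b$ and $c$ are eventually periodic as $j\to+\infty$. By the symmetry in (2), $c$ is also eventually periodic as $j\to-\infty$. Choose an integer $K\ge d$, a common period $D$, and $D$-periodic sequences $p^+,p^-:\mathbb Z\to\{\pm1\}$ such that
$$b_{j+D}=b_j\ \ (j>K),\qquad c_j=p_j^+\ \ (j>K),\qquad c_j=p_j^-\ \ (j<-K).$$

Let $L>2K$ be any multiple of $D$. Then the sums
$$B=\sum_j(b_j-b_{j-L})z^j,\qquad B'=\sum_j(b'_j-b'_{j-L})z^j,\qquad C=\sum_j(c_j-c_{j-L})z^j$$
are finite. Put $w=(1-z^{-L})q$. Comparing Fourier coefficients using (4), we see that the positive measure $|1-z^L|^2\mu_\omega$ has the continuous density $w(C+\bar\omega B+\omega B')$. Hence
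$$wC+\bar\omega\,wB+\omega\,wB'\ge0\qquad\text{for all }z,\omega\in\mathbb T.$$

Fix $z$. The left side is real for every $\omega$, so $wC$ is real and $wB'=\overline{wB}$. Minimising over $\omega$ gives $wC\ge2|wB|$. Since $w$ has only finitely many zeros, continuity gives
$$|C|\ge2|B|\qquad\text{on }\mathbb T. \tag{5}$$
The coefficient of $z^j$ in $B$ is $b_j=\pm1$ for $0\le j<L$. By Parseval's identity,
$$\|C\|_2^2\ge4\|B\|_2^2\ge4L. \tag{6}$$

### Step 3. Equality holds

We compute $\|C\|_2^2=\sum_j(c_j-c_{j-L})^2$ one residue class modulo $L$ at a time. For $-K\le j<L-K$, the values of $c$ along $j+L\mathbb Z$ are
$$\dots,\ p_j^-,\ p_j^-,\ c_j,\ p_j^+,\ p_j^+,\ \dots$$
This class contributes
$$(c_j-p_j^-)^2+(p_j^+-c_j)^2=(p_j^+-p_j^-)^2+2(c_j-p_j^+)(c_j-p_j^-),$$
and the last product vanishes when $j>K$. Let $\rho$ be the proportion of residues $j$ modulo $D$ with $p_j^+\ne p_j^-$. Summing over the classes gives
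$$\|C\|_2^2=4\rho L+2\sum_{|j|\le K}(c_j-p_j^+)(c_j-p_j^-). \tag{7}$$

The last sum does not depend on $L$, and (6) holds for arbitrarily large $L$. Hence $\rho=1$, that is, $p^-=-p^+$. If $\eta=0$, then (2) gives $p_0^+=c_L=c_{-L}=p_0^-$, which is impossible. So $\eta=1$ and **$N$ is odd**.

Now fix $L$. Each term of the sum in (7) equals $c_j^2-1=0$, so $\|C\|_2^2=4L$. Equality therefore holds throughout (6), and hence, by continuity, in (5). We conclude that
$$B=\sum_{j=0}^{L-1}b_jz^j\qquad\text{and}\qquad |C|=2|B|\ \text{ on }\mathbb T. \tag{8}$$

### Step 4. The centre repeats the beginning

For a Laurent polynomial $F$ with real coefficients, write $F^*(z)=z^{L-1}F(1/z)$. Then $FF^*=z^{L-1}|F|^2$ on $\mathbb T$. Put $U=C/2$. The symmetry $c_j=c_{-1-j}$ gives $U^*=-U$, so (8) yields the identity
$$U^2=-BB^*. \tag{9}$$
In particular, $U$ is an ordinary polynomial of degree $L-1$. Its coefficients $(c_j-c_{j-L})/2$ lie in $\{0,c_j\}$, and their squares sum to $L$. Hence $U=\sum_{j=0}^{L-1}c_jz^j$.

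Both $B-U$ and $B+U$ have even coefficients, so by (9),
$$B(B+B^*)=(B-U)(B+U)\equiv0\pmod4.$$
The leading coefficient of $B$ is $\pm1$, so $B$ is not a zero divisor in $(\mathbb Z/4\mathbb Z)[z]$. Thus $B+B^*\equiv0\pmod4$. The coefficients of $B+B^*$ lie in $\{0,\pm2\}$, so $B+B^*=0$. Now (9) gives $U=\pm B$.

Choose $\omega\in\{\pm1\}$ with $U=-\omega B$. Then $s_j^\omega=c_j+\omega b_j=0$ for $0\le j<L$. Since $\omega$ is real, we also have $s^\omega_{-1-j}=s^\omega_j$. As $L>d$, it follows that $s_j^\omega=0$ for $|j|\le d$. By (3), for large $N$ the total mass of $\mu_{N,\omega}$ is
$$\frac1M\sum_{z^M=\omega}q_N(z)z^{-M}P(z)=\sum_{|k|\le d}\hat q_N(k)\,s^\omega_{-k}=0.$$
Every term on the left is nonnegative, so every term is zero. The zeros of $q_N$ on $\mathbb T$ are zeros of $P$, so $P$ vanishes at all $M$ roots of $z^M=\omega$.

Thus $N=2M-1$ and $z^M-\omega$ divides $P$. This contradicts the choice of $P$ as a counterexample. ∎

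## 4. Cosine polynomials

The same proof gives the companion theorem of [1], stated here for sign changes.

**Corollary 4.** *The least number of sign changes in a period of $f(t)=\sum_{n=0}^M\varepsilon_n\cos nt$, over all choices of $\varepsilon_n\in\{\pm1\}$, tends to infinity with $M$.*

*Proof.* Write $2f(t)=e^{-iMt}P(e^{it})$. Then $P$ is reciprocal of degree $2M$, and its coefficients are $\pm1$ except that $a_M=\pm2$. The sign changes of $f$ correspond to the zeros of $P$ of odd multiplicity on $\mathbb T$.

Suppose their number is bounded along a sequence with $M\to\infty$. Run the argument of Section 3 with $\eta=0$ and $c_0=\pm2$. The condition $|c_0|=1$ is not used before the case $\eta=0$ is ruled out in Step 3, so we reach the same contradiction. ∎
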